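\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\sl{\mathfrak{sl}}
\def\la{\lambda}
\def\om{\omega}
\def\ep{\epsilon}
\def\vac{\mathbf{1}}
\def\bt{\boxtimes}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\YY{\mathcal{Y}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Oord}{\mathcal{O}_{\ell,\mathrm{Ord}}}
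\newcommand{\Lh}[1]{\hat{L}_\ell(#1)}
\newcommand{\fusion}[3]{\binom{#3}{#1\;#2}}

\begin{document}

\title[The type $A$ correspondence at admissible levels]
{A short proof of the Kazhdan--Lusztig correspondence at admissible levels in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell=-N+p/v$ be admissible for $\hat{\sl}_N$. Liu and Wang proved that the ordinary $L_\ell(\sl_N)$-modules form a ribbon category equivalent, with highest weights preserved, to the semisimplified tilting category of $U_q(\sl_N)$ at $q=e^{\pi iv/p}$. We give a short proof of their theorem by counting dimensions. The classical Pieri rule bounds the endomorphism algebras of the tensor powers of $\Lh{\om_1}$ from above, the Markov trace bounds them from below, and the two bounds coincide. No reconstruction or classification theorem for tensor categories is used. The rigidity and the fusion rules of the ordinary modules are consequences of the argument, not inputs to it.
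\end{abstract}

\maketitle

\section{Introduction}

Kazhdan and Lusztig \cite{KL} showed that tensor categories of modules over affine Lie algebras at negative levels can be described by quantum groups, and Finkelberg \cite{F96} obtained such a description at positive integral levels. At an admissible level $\ell$, Creutzig, Huang and Yang \cite{CHY18} constructed a braided tensor structure on the category $\Oord$ of ordinary modules over the simple affine vertex operator algebra (VOA). They conjectured that this category is again a semisimplified category of tilting modules.

Liu and Wang \cite{LW1} proved the conjecture in type $A$. They start from Creutzig's theorem on the rigidity and the fusion rules of $\Oord$ \cite{Cre19}, and compute the braiding through Zhu algebras and restricted conformal blocks. They then apply reconstruction results of Kazhdan--Wenzl \cite{KW93} and Tuba--Wenzl \cite{TW05}, with separate arguments for the pointed case and for the matching of highest weights. Their second proof \cite{LW2} covers all simply laced types, and passes through the Knizhnik--Zamolodchikov connection and the Kazhdan--Lusztig equivalence at a negative level. Related results are in \cite{MY} for $\sl_2$ and in \cite{AU15,Pin} for integral levels. The classification of braided fusion categories of type $\sl_N$ and their realization by VOAs is the subject of \cite{CGY}, whose full text was not available to us.

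The purpose of this paper is to deduce the type $A$ theorem directly from the basic properties of the two categories, which are listed in Section~\ref{sec:prelim}.

\subsection{The main theorem and consequences}
Fix integers $N\geq2$, $p\geq N$ and $v\geq1$ with $\gcd(p,v)=1$, and put
\[
\ell=-N+\frac pv,\qquad k=p-N,\qquad q=e^{\pi iv/p},\qquad y=e^{\pi iv/(Np)}.
\]
Thus $y^N=q$, and $q^2$ has order $p$. Let $P^k_+$ be the set of dominant integral weights of $\sl_N$ of level at most $k$. It labels both the simple objects $\Lh{\la}$ of $\Oord$ and the simple objects $L_q(\la)$ of the semisimplified tilting category $\CC(\sl_N,q)$. The latter carries the braiding $c^y$ determined by $q^{1/N}=y$.

\begin{thmalph}[Theorem~\ref{thm:main}]\label{thm:A}
There exists a ribbon equivalence
\[
F:\Oord\xrightarrow{\simeq}(\CC(\sl_N,q),c^y)
\]
with $F(\Lh{\la})\cong L_q(\la)$ for all $\la\in P^k_+$.
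\end{thmalph}

This is \cite[Theorem~A]{LW1}. Our proof does not assume that $\Oord$ is rigid or that its fusion rules are known, so it also reproves these results of \cite{Cre19} in type $A$; see Corollary~\ref{coro:rigid}.

\subsection{Main ideas of the proof}
Let $k\geq1$, $X=\Lh{\om_1}$ and $Y=L_q(\om_1)$. We let the braid group act on the $n$-th tensor powers $X^n$ and $Y^n$ simultaneously, and consider the algebra it spans,
\[
A_n\subseteq\End(X^n)\times\End(Y^n).
\]
There are three observations.
\begin{enumerate}
\item An intertwining operator is determined by its restriction to bottom degrees. By the Pieri rule, $\dim\End(X^n)\leq\dim\End(Y^n)$.
\item The projection $A_n\to\End(Y^n)$ is surjective.
\item The Hecke relation forces the closure of a braid to have the same value in both categories. The trace form on $\End(Y^n)$ is nondegenerate, so the projection $A_n\to\End(X^n)$ is injective.
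\end{enumerate}
Hence $A_n$ is the graph of an isomorphism $\End(X^n)\cong\End(Y^n)$. Since the unit is then a summand of $X^N$, every nonzero space $\Hom(X^m,X^n)$ is a corner of one of these algebras, and we obtain the functor $F$.

The individual techniques have the following origins. The restriction to bottom degrees goes back at least to \cite{FZ92}. Statement (2) is a form of quantum Schur--Weyl duality \cite{Jim86,DPS98}. We prove it with Wenzl's path idempotents \cite{Wen88} and Jucys--Murphy elements, in the manner of \cite{LR97,OV96}. The computation in (3) is the uniqueness of Ocneanu's trace \cite{Jon87}, which does not require the trace property \cite[Lemma~3.11]{Jor}. Markov traces were applied to rigid categories of Hecke type in \cite{KW93,Ker94}. The idea of closing braids by a retraction onto the unit, in order to bound $\End(X^n)$ from below without rigidity, is due to Etingof and Penneys \cite{EP}. Recovering a category from the algebras $\End(X^n)$ is the strategy of \cite{KW93,TW05}. What we add is the observation that the two bounds meet, so that the easy upper bound on fusion rules already determines the ribbon category.

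\section{Preliminaries}\label{sec:prelim}

All categories and functors are $\C$-linear. We write $\bt$ for the tensor product in each of our monoidal categories, and $U^n$ for $U^{\bt n}$. A {\bf twist} on a braided category is a natural automorphism $\theta$ of the identity functor satisfying
\begin{equation}\label{eq:balancing}
\theta_{U\bt W}=c_{W,U}\,c_{U,W}\,(\theta_U\bt\theta_W).
\end{equation}
A ribbon equivalence is a braided monoidal equivalence preserving twists.

Let $L(\la)$ be the irreducible $\sl_N$-module of highest weight $\la$. Let $\ep_1,\dots,\ep_N$ be the weights of $L(\om_1)=\C^N$, so that $\om_i=\ep_1+\dots+\ep_i$ and $\om_N=0$. The invariant form and the Weyl vector $\rho$ satisfy
\begin{equation}\label{eq:form}
(\ep_i\mid\ep_j)=\delta_{ij}-\frac1N,\qquad(\rho\mid\ep_i-\ep_j)=j-i.
\end{equation}
Put $\theta_\la=y^{N(\la\mid\la+2\rho)}$. In particular, $\theta_{\om_1}=\theta_{\om_{N-1}}=y^{N^2-1}$. We write
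\[
\la\to\mu\quad\text{if}\quad\la,\mu\in P^k_+\ \text{ and }\ \mu-\la\in\{\ep_1,\dots,\ep_N\}.
\]

\subsection{Affine VOAs at admissible levels}\label{subsec:VOA}
Let $V=L_\ell(\sl_N)$. We use two published results about its ordinary modules.

First, by Arakawa \cite{A16}, every object of $\Oord$ is a finite direct sum of the irreducible modules $\Lh{\la}$, $\la\in P^k_+$. The bottom degree of $\Lh{\la}$ is $L(\la)$, and it has conformal weight
\begin{equation}\label{eq:h}
h_\la=\frac{v}{2p}(\la\mid\la+2\rho),\qquad\text{so that}\qquad e^{2\pi ih_\la}=\theta_\la.
\end{equation}

Second, by \cite[Theorem~6.6 and Proposition~6.7]{CHY18}, the construction of \cite{HLZ} makes $\Oord$ a braided monoidal category with unit $V$ and twist $e^{2\pi iL(0)}$. By definition of the tensor product, composition with a canonical intertwining operator gives a linear bijection $f\mapsto\YY_f$ from $\Hom(M^1\bt M^2,M^3)$ to the space $I\fusion{M^1}{M^2}{M^3}$ of intertwining operators. The braiding is characterized by
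\begin{equation}\label{eq:HL}
\YY_{f\circ c_{M^1,M^2}}(u,x)w=e^{xL(-1)}\YY_f(w,e^{\pi i}x)u
\end{equation}
for $f:M^2\bt M^1\to M^3$, $u\in M^1$ and $w\in M^2$.

\subsection{Quantum group categories of type $A$}\label{subsec:QG}
Let $\CC=(\CC(\sl_N,q),c^y)$ be the category of type $1$ tilting modules over Lusztig's quantum group $U_q(\sl_N)$ modulo negligible morphisms. Our conventions are those of \cite{LW1}: the quantum trace $\tr_q$ is defined by $K_{2\rho}$, and the $R$-matrix has Cartan factor $y^{N(\alpha\mid\beta)}$ on vectors of weights $\alpha$ and $\beta$. We need the following standard facts, in which $Y=L_q(\om_1)$.
\begin{enumerate}[label=(Q\arabic*)]
\item $\CC$ is a ribbon fusion category with simple objects $L_q(\la)$, $\la\in P^k_+$, and the twist of $L_q(\la)$ is $\theta_\la$ \cite{AP95,BK01,Saw06}. By the definition of negligible morphisms, the form $(f,g)\mapsto\tr_q(fg)$ is nondegenerate on every endomorphism algebra of $\CC$.
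\item For $k\geq1$, we have $L_q(\la)\bt Y\cong\bigoplus_{\la\to\mu}L_q(\mu)$ \cite[Sections~3.20--3.21]{AP95}. This is the Pieri rule with the negligible summand of level $k+1$, if any, removed.
\item For $k\geq1$, the operator $T'=y\,c^y_{Y,Y}$ satisfies $(T'-q)(T'+q^{-1})=0$. Indeed, $T'$ is induced by Jimbo's $R$-matrix on $\C^N\otimes\C^N$ \cite{Jim86}.
\end{enumerate}

\section{Braiding of ordinary modules at admissible levels}\label{sec:VOA}

This section contains everything that we need to prove about $V$-modules. Let $\YY$ be an intertwining operator of type $\fusion{\Lh{\la}}{\Lh{\mu}}{\Lh{\nu}}$, and let $\pr$ be the projection of $\Lh{\nu}$ onto its bottom degree. Comparing conformal weights, we see that there is a linear map $\YY^0:L(\la)\otimes L(\mu)\to L(\nu)$ with
\[
\pr\YY(u,x)w=x^{h_\nu-h_\la-h_\mu}\,\YY^0(u\otimes w),\qquad u\in L(\la),\ w\in L(\mu).
\]

\begin{lm}\label{lm:bottom}
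The map $\YY^0$ is $\sl_N$-linear, and $\YY^0=0$ only if $\YY=0$.
\end{lm}
\begin{proof}
For $a\in\sl_N$ and $u\in L(\la)$, the commutator formula reads
\begin{equation}\label{eq:comm}
[a(n),\YY(u,x)]=x^n\YY(a(0)u,x).
\end{equation}
The case $n=0$ gives the first claim. Suppose that $\YY^0=0$. The modes $a(n)$ with $n<0$ generate $\Lh{\mu}$ from $L(\mu)$ and satisfy $\pr\circ\, a(n)=0$. So \eqref{eq:comm} gives $\pr\YY(u,x)w=0$ for all $u\in L(\la)$ and $w\in\Lh{\mu}$. By \eqref{eq:comm} again, the coefficients of these series $\YY(u,x)w$ span a submodule of $\Lh{\nu}$. It is killed by $\pr$, hence proper, hence zero. Finally, $\{u\in\Lh{\la}:\YY(u,x)=0\}$ is a submodule by the Jacobi identity. It contains $L(\la)$, so $\YY=0$.
\end{proof}

\begin{prop}\label{prop:VOA}
Let $k\geq1$ and $X=\Lh{\om_1}$.
\begin{enumerate}
\item $\Lh{\la}\bt X$ is a direct summand of $\bigoplus_{\la\to\mu}\Lh{\mu}$.
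\item $V$ is a direct summand of $X\bt\Lh{\om_{N-1}}$.
\item The operator $T=y\,c_{X,X}$ satisfies $(T-q)(T+q^{-1})=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma~\ref{lm:bottom}, the multiplicity of $\Lh{\mu}$ in $\Lh{\la}\bt X$ is at most that of $L(\mu)$ in $L(\la)\otimes\C^N$. For $\mu\in P^k_+$, the latter is $1$ if $\la\to\mu$ and $0$ otherwise.

(2) The contragredient $\Lh{\la}'$ is irreducible with bottom degree $L(\la)^*$. Thus $V'\cong V$ and $X'\cong\Lh{\om_{N-1}}$. The symmetries of intertwining operators \cite[Sections~5.4--5.5]{FHL} give
\[
I\fusion{X}{X'}{V'}\cong I\fusion{X}{V}{X}\cong I\fusion{V}{X}{X}\neq0,
\]
and the claim follows from semisimplicity.

(3) Let $f:X\bt X\to\Lh{\nu}$ be nonzero. By (1), either $\nu=2\om_1$ or $\nu=\om_2$, and we use the upper and lower signs for these two cases. Then $L(\nu)$ is the symmetric or the exterior square of $\C^N$, so $\YY_f^0(w\otimes u)=\pm\YY_f^0(u\otimes w)$. By \eqref{eq:form} and \eqref{eq:h}, we have $h_\nu-2h_{\om_1}=\frac vp(\pm1-\frac1N)$. Applying $\pr$ to \eqref{eq:HL} and using $\pr\circ\, L(-1)=0$, we get
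\[
\YY^0_{f\circ c_{X,X}}(u\otimes w)=e^{\pi i(h_\nu-2h_{\om_1})}\,\YY^0_f(w\otimes u)=\pm q^{\pm1}y^{-1}\,\YY^0_f(u\otimes w).
\]
Hence $f\circ T=\pm q^{\pm1}f$ by Lemma~\ref{lm:bottom}. Since $X\bt X$ is semisimple, this proves (3).
\end{proof}

\section{Recognition of quantum group categories of type $A$}\label{sec:recognition}

In this section $k\geq1$, and $\BB$ is a category as in the following assumption. It is not assumed to be rigid.

\begin{assu}\label{ass}
$\BB$ is a semisimple braided monoidal category with a twist. Its simple objects, up to isomorphism, are $X_\la$ for $\la\in P^k_+$, with $\dim\Hom(X_\la,X_\mu)=\delta_{\la\mu}$ and $X_0=\vac$. With $X=X_{\om_1}$ and $\bar X=X_{\om_{N-1}}$, the following hold.
\begin{enumerate}
\item $X_\la\bt X$ is a direct summand of $\bigoplus_{\la\to\mu}X_\mu$.
\item $\vac$ is a direct summand of $X\bt\bar X$.
\item The operator $T=y\,c_{X,X}$ satisfies $(T-q)(T+q^{-1})=0$.
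\item The twist of $X_\la$ is $\theta_\la$.
\end{enumerate}
\end{assu}

By (Q1)--(Q3), the category $\CC$ satisfies the same assumption. We take both categories to be strict, and use a prime for the counterpart in $\CC$ of a morphism in $\BB$.

Let $T_i$ denote $T$ acting on the factors $i$ and $i+1$ of $X^n$. Define
\[
A_n\subseteq\End_\BB(X^n)\times\End_\CC(Y^n)
\]
to be the unital subalgebra generated by the pairs $g_i=(T_i,T_i')$, $1\leq i<n$. In particular, $A_0$ and $A_1$ consist of the multiples of $(\Id,\Id)$. The $g_i$ satisfy the braid relations and $(g_i-q)(g_i+q^{-1})=0$. Clearly $A_m\bt A_n\subseteq A_{m+n}$. The hexagon identities, and then \eqref{eq:balancing} and induction on $n$, give
\begin{equation}\label{eq:inA}
(c_{X^m,X^n},\,c^y_{Y^m,Y^n})\in A_{m+n},\qquad(\theta_{X^n},\theta_{Y^n})\in A_n.
\end{equation}

\subsection{Path idempotents}
A {\bf path} of length $n$ is a sequence $t=(0=t_0\to t_1\to\dots\to t_n)$. We call $t_n$ its end, and write $t^-$ for $t$ with its last step deleted.

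\begin{lm}\label{lm:paths}\leavevmode
\begin{enumerate}
\item Every $\la\in P^k_+$ is the end of a path. Paths with the same end have congruent lengths modulo $N$.
\item Let $s,t$ be paths of length $n$ with $s_n=t_n$ and $s_{n-1}\neq t_{n-1}$. Then $s_{n-1}+t_{n-1}-t_n$ is the end of a path of length $n-2$.
\item If $\nu\to\mu$ and $\nu\to\mu'$ with $\mu\neq\mu'$, then $\theta_\mu/\theta_{\mu'}\notin\{1,q^2,q^{-2}\}$.
\end{enumerate}
\end{lm}
\begin{proof}
Call $a\in\Z_{\geq0}^N$ a diagram if $a_1\geq\dots\geq a_N\geq a_1-k$, that is, if $\sum a_i\ep_i\in P^k_+$. Each weight in $P^k_+$ comes from a diagram, which is unique up to adding a multiple of $(1,\dots,1)$. Counting the steps of each kind attaches to a path of length $n$ a diagram with $\sum a_i=n$. Every diagram arises in this way, because a nonzero diagram remains a diagram when its last entry equal to $a_1$ is lowered by one. This proves (1).

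In (2), the paths $s$ and $t$ have the same diagram. The diagrams of $s^-$ and $t^-$ are obtained from it by lowering two different entries. Their entrywise minimum is again a diagram, and it has the required weight and sum.

In (3), we may assume that $\mu=\nu+\ep_i$ and $\mu'=\nu+\ep_j$ with $i<j$. Let $a$ be a diagram for $\nu$. By \eqref{eq:form}, $\theta_\mu/\theta_{\mu'}=q^{2d}$, where $d=a_i-a_j+j-i$ satisfies $1\leq d\leq p-1$. If $d=1$, then $j=i+1$ and $a_i=a_j$, so $\mu'$ is not dominant. If $d=p-1$, then $(i,j)=(1,N)$ and $a_1-a_N=k$, so $\mu$ has level $k+1$. Hence $2\leq d\leq p-2$, and the claim follows because $q^2$ has order $p$.
\end{proof}

\begin{lm}\label{lm:idempotents}
For each $n$, there are orthogonal idempotents $(P_t,P'_t)\in A_n$ with sum $1$, indexed by the paths of length $n$, such that
\[
\im P'_t\cong L_q(t_n),\qquad \im P_t\cong X_{t_n}\ \text{or}\ 0,
\]
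and $(P_t\bt\Id_X,P'_t\bt\Id_Y)=\sum_{u^-=t}(P_u,P'_u)$.
\end{lm}
\begin{proof}
For $n=0$ take the identity. Suppose that $(P_t,P'_t)$ has been constructed. The image of $P_t\bt\Id_X$ is a summand of $\bigoplus_{t_n\to\mu}X_\mu$, and by (Q2) the image of $P'_t\bt\Id_Y$ is $\bigoplus_{t_n\to\mu}L_q(\mu)$. The scalars $\theta_\mu$ with $t_n\to\mu$ are distinct by Lemma~\ref{lm:paths}(3). For a path $u$ with $u^-=t$, choose a polynomial $\varphi_u$ which is $1$ at $\theta_{u_{n+1}}$ and $0$ at the others. Then
\[
(P_u,P'_u)=\bigl(\varphi_u(\theta_{X^{n+1}})(P_t\bt\Id_X),\ \varphi_u(\theta_{Y^{n+1}})(P'_t\bt\Id_Y)\bigr)
\]
is the pair of projections onto the summands labeled by $u_{n+1}$. It lies in $A_{n+1}$ by \eqref{eq:inA}.
\end{proof}

In particular,
\begin{equation}\label{eq:upper}
\dim\End(X^n)\leq\dim\End(Y^n).
\end{equation}
Moreover, by Lemma~\ref{lm:paths}(1), both $\Hom(X^m,X^n)$ and $\Hom(Y^m,Y^n)$ vanish unless $m\equiv n\pmod N$.

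\subsection{Comparison of the endomorphism algebras}

\begin{lm}\label{lm:surjective}
The projection $A_n\to\End(Y^n)$ is surjective.
\end{lm}
\begin{proof}
We use induction on $n$, the cases $n\leq1$ being trivial. The space $\End(Y^n)$ is the sum of the lines $P'_s\End(Y^n)P'_t$ with $s_n=t_n$. For such $s$ and $t$, write $s\sim t$ if this line lies in the image of $A_n$. Nonzero elements of the line are isomorphisms $\im P'_t\to\im P'_s$, so $\sim$ is transitive.

Suppose first that $s_{n-1}=t_{n-1}$, and take $0\neq f\in P'_{s^-}\End(Y^{n-1})P'_{t^-}$. Then $f\bt\Id_Y$ maps $\im P'_t$ isomorphically onto $\im P'_s$, and it lies in the image of $A_n$ by induction. Hence $s\sim t$.

By this case, transitivity and Lemma~\ref{lm:paths}(2), it remains to treat paths $s,t$ that differ only in position $n-1$. Write
\[
t_{n-2}=\nu,\quad t_{n-1}=\mu=\nu+\ep_i,\quad s_{n-1}=\mu'=\nu+\ep_j,\quad t_n=\la=\nu+\ep_i+\ep_j,
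\]
with $i\neq j$. It suffices to show that $P'_sT'_{n-1}P'_t\neq0$. Suppose otherwise, and let $w:L_q(\la)\to Y^n$ be the inclusion of $\im P'_t$. The operator $T'_{n-1}$ commutes with $\End(Y^{n-2})\bt\Id_{Y^2}$, and $s,t$ are the only paths of length $n$ that extend $(t_0,\dots,t_{n-2})$ and end at $\la$. Therefore
\[
T'_{n-1}w=(P'_s+P'_t)T'_{n-1}w=P'_tT'_{n-1}w=\zeta w
\]
for a scalar $\zeta$, and $\zeta^2=q^{\pm2}$ by (Q3).

Now let $J_r=(c^y_{Y,Y^{r-1}}c^y_{Y^{r-1},Y})\bt\Id_{Y^{n-r}}$. The hexagon identities and \eqref{eq:balancing} give
\[
y^2J_n=T'_{n-1}J_{n-1}T'_{n-1},\qquad J_rw=\frac{\theta_{t_r}}{\theta_{t_{r-1}}\theta_{\om_1}}\,w.
\]
Hence $\zeta^2=y^2\theta_\la\theta_\nu/\theta_\mu^2$. But $\theta_\la\theta_\nu/(\theta_\mu\theta_{\mu'})=y^{2N(\ep_i\mid\ep_j)}=y^{-2}$. So $\theta_{\mu'}/\theta_\mu=\zeta^2=q^{\pm2}$, which contradicts Lemma~\ref{lm:paths}(3).
\end{proof}

\begin{lm}\label{lm:trace}
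If $(0,f')\in A_n$, then $\tr_q(f')=0$.
\end{lm}
\begin{proof}
By Assumption~\ref{ass}(2), there are $\alpha:\vac\to X\bt\bar X$ and $\beta:X\bt\bar X\to\vac$ with $\beta\alpha=\Id_\vac$. For $f\in\End(X^{m+1})$, define the closure of the last strand by
\[
\cl(f)=(\Id_{X^m}\bt\beta)(f\bt\Id_{\bar X})(\Id_{X^m}\bt\alpha)\in\End(X^m).
\]
This is a map of $\End(X^m)$-bimodules, with $\cl(\Id)=\Id$ and $\cl(\Id_X\bt f)=\Id_X\bt\cl(f)$. Define $\cl$ in $\CC$ in the same way. There $L_q(\om_{N-1})\cong Y^*$, and we take for $\alpha'$ the coevaluation and for $\beta'$ the evaluation divided by $\dim_qY\neq0$. Then $\cl^n=(\dim_qY)^{-n}\tr_q$ on $\End(Y^n)$.

We compute $\cl(T)$. Naturality of the braiding and of the reverse braiding with respect to $\alpha$, together with the hexagon identities, gives
\[
\cl(c_{X,X})=(\Id_X\bt\beta c_{X,\bar X}^{-1})(\alpha\bt\Id_X),\qquad
\cl(c_{X,X}^{-1})=(\Id_X\bt\beta c_{\bar X,X})(\alpha\bt\Id_X).
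\]
Since $\beta\theta_{X\bt\bar X}=\beta$, equation \eqref{eq:balancing} shows that $\beta c_{X,\bar X}^{-1}=y^{2(N^2-1)}\beta c_{\bar X,X}$. Thus $\cl(T)=q^{2N}\cl(T^{-1})$. On the other hand, $T-T^{-1}=(q-q^{-1})\Id$, and $q^{2N}\neq1$ because $N<p$. It follows that
\[
\cl(T)=z\,\Id_X,\qquad z=\frac{q-q^{-1}}{1-q^{-2N}}.
\]
The same computation in $\CC$ gives $\cl(T')=z\,\Id_Y$.

Next, writing $a$ also for $a\bt\Id$, we have the usual decomposition
\begin{equation}\label{eq:tower}
A_{m+1}=A_m+A_mg_mA_m,\qquad m\geq1.
\end{equation}
Indeed, the right side contains the generators, so it is enough to check that it contains $g_mA_mg_m$. For $m=1$ this is the quadratic relation. For $m\geq2$, $g_m$ commutes with $A_{m-1}$, so by induction
\[
g_mA_mg_m=A_{m-1}g_m^2+A_{m-1}g_mg_{m-1}g_mA_{m-1},
\]
and we apply the quadratic and braid relations.

Apply $\cl$ to both components. For $a,b\in A_m$ we get $\cl(a)=a$ and $\cl(ag_mb)=z\,ab$. So $\cl(A_{m+1})\subseteq A_m$ by \eqref{eq:tower}, and this is also clear for $m=0$. Therefore $(0,\cl^n(f'))\in A_0=\C\,(\Id,\Id)$, which forces $\cl^n(f')=0$.
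\end{proof}

\begin{prop}\label{prop:graph}
$A_n$ is the graph of an algebra isomorphism $\Phi_n:\End(X^n)\to\End(Y^n)$. These isomorphisms preserve tensor products, braidings and twists, and $\Phi_n(P_t)=P'_t$.
\end{prop}
\begin{proof}
Let $(0,f')\in A_n$. By Lemma~\ref{lm:surjective}, $(0,f'h')\in A_n$ for every $h'\in\End(Y^n)$. Hence $\tr_q(f'h')=0$ by Lemma~\ref{lm:trace}, and $f'=0$ by (Q1). So $A_n\to\End(X^n)$ is injective. With Lemma~\ref{lm:surjective} and \eqref{eq:upper}, this gives
\[
\dim\End(Y^n)\leq\dim A_n\leq\dim\End(X^n)\leq\dim\End(Y^n).
\]
Thus both projections of $A_n$ are bijective. The remaining claims follow from $A_m\bt A_n\subseteq A_{m+n}$, \eqref{eq:inA} and Lemma~\ref{lm:idempotents}.
\end{proof}

\subsection{The recognition theorem for type $A$}

\begin{thm}\label{thm:recognition}
If $\BB$ satisfies Assumption~\ref{ass}, then there is a braided monoidal equivalence $F:\BB\to\CC$ which preserves twists and satisfies $F(X_\la)\cong L_q(\la)$ for all $\la\in P^k_+$.
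\end{thm}
\begin{proof}
By Proposition~\ref{prop:graph}, no $P_t$ is zero, so $\im P_t\cong X_{t_n}$ for every path $t$ of length $n$. Let $P$ be the idempotent of the path $0\to\om_1\to\dots\to\om_{N-1}\to0$. Its image is $\vac$, so $P=\iota\sigma$ for some $\iota:\vac\to X^N$ and $\sigma:X^N\to\vac$ with $\sigma\iota=\Id_\vac$. The morphisms $e_{b,a}=\iota^{\bt b}\circ\sigma^{\bt a}:X^{aN}\to X^{bN}$ satisfy
\begin{equation}\label{eq:units}
e_{a,a}=P^{\bt a},\qquad e_{b+1,a+1}=e_{b,a}\bt P,\qquad e_{d,b}\,e_{b,a}=e_{d,a}.
\end{equation}
Define $e'_{b,a}$ in $\CC$ from $P'=\Phi_N(P)$ in the same way.

\smallskip\noindent{\bf Step 1.} We define $F$ on tensor powers. Put $F(X^n)=Y^n$. Only morphisms $X^m\to X^n$ with $m\equiv n\pmod N$ need to be considered. Choose $a,b\geq0$ with $m+aN=n+bN=:r$. Then $f\mapsto f\bt e_{b,a}$ is a bijection
\[
\Hom(X^m,X^n)\xrightarrow{\simeq}(\Id_{X^n}\bt P^{\bt b})\End(X^r)(\Id_{X^m}\bt P^{\bt a}),
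\]
with inverse $h\mapsto(\Id\bt\sigma^{\bt b})h(\Id\bt\iota^{\bt a})$. The same holds in $\CC$, and $\Phi_r$ maps one corner onto the other. Hence the formula
\begin{equation}\label{eq:F}
\Phi_r(f\bt e_{b,a})=F(f)\bt e'_{b,a}
\end{equation}
defines a linear bijection $F:\Hom(X^m,X^n)\to\Hom(Y^m,Y^n)$. Tensoring \eqref{eq:F} with $\Phi_N(P)=P'$ and using \eqref{eq:units}, we see that $F(f)$ does not depend on $r$. In particular, $F=\Phi_n$ on $\End(X^n)$, so $F$ preserves identities, braidings and twists. Taking the same $r$ for two composable morphisms and using the last identity in \eqref{eq:units}, we see that $F$ preserves composition.

\smallskip\noindent{\bf Step 2.} We check that $F$ is strictly monoidal. Tensoring \eqref{eq:F} on the left with $\Id_Y$ gives $F(\Id_X\bt f)=\Id_Y\bt F(f)$. By naturality,
\[
f\bt\Id_X=c_{X,X^n}\,(\Id_X\bt f)\,c_{X,X^m}^{-1},
\]
and likewise in $\CC$. Therefore $F(f\bt\Id_X)=F(f)\bt\Id_Y$. These two identities imply $F(f\bt h)=F(f)\bt F(h)$ for all $f$ and $h$.

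\smallskip\noindent{\bf Step 3.} By Lemma~\ref{lm:paths}(1), every simple object of $\BB$ is the image of some $P_t$, and similarly in $\CC$. So $\BB$ and $\CC$ are obtained from the tensor powers of $X$ and $Y$ by adjoining direct sums and images of idempotents. Thus $F$ extends to a monoidal equivalence $\BB\to\CC$, which preserves braidings and twists by their naturality. If the path $t$ ends at $\la$, then $F(X_\la)\cong\im F(P_t)=\im P'_t\cong L_q(\la)$.
\end{proof}

\section{Ribbon equivalence between $\Oord$ and the quantum group category}

\begin{thm}\label{thm:main}
For every admissible level $\ell=-N+p/v$, there exists a ribbon equivalence $F:\Oord\to(\CC(\sl_N,q),c^y)$ with $F(\Lh{\la})\cong L_q(\la)$ for all $\la\in P^k_+$.
\end{thm}
\begin{proof}
For $k=0$, each category is semisimple with the unit as its only simple object, so each is the category of finite-dimensional vector spaces. For $k\geq1$, take $\BB=\Oord$ and $X_\la=\Lh{\la}$. By Subsection~\ref{subsec:VOA}, this is a semisimple braided category with a twist. Conditions (1)--(3) of Assumption~\ref{ass} are Proposition~\ref{prop:VOA}, and condition (4) is \eqref{eq:h}. Theorem~\ref{thm:recognition} now gives $F$.
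\end{proof}

Duals, fusion coefficients and the identity $\theta_{U^*}=(\theta_U)^*$ can all be transported along $F$. This recovers the following type $A$ case of \cite[Corollaries~7.3 and~7.4]{Cre19}.

\begin{coro}\label{coro:rigid}
With the twist $e^{2\pi iL(0)}$, the category $\Oord$ is a ribbon fusion category, and its fusion coefficients are those of $\CC(\sl_N,q)$.
\end{coro}

\end{document}
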